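\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{ex}[thm]{Example}
\newtheorem{rec}[thm]{Recollection}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Xss}{X^{\mathrm{ss}}}
\newcommand{\Xus}{X^{\mathrm{us}}}
\newcommand{\pr}[2]{\langle #1, #2 \rangle}
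\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\DCoh}{D^b_{coh}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A short proof of the barrel window theorem for linear GIT quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner and Kemboi constructed strong exceptional collections of vector bundles on linear GIT quotients by reductive groups, and proved that they are full in the Fano and nef-Fano cases of rank two. We give a short and elementary proof of their theorem. The vanishing of local cohomology, originally obtained from Van den Bergh's spectral sequence, follows from a descending induction with Koszul complexes after the adjoint representation has been added to the given one. The same complexes prove fullness in the Fano and nef-Fano cases together.
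\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Beilinson's exceptional collection on $\bP^n$ \cite{B78} comes from an interval of characters of $\bG_m$, and Kapranov's collection on a Grassmannian \cite{K88} comes from a box of weights of a general linear group. Borisov and Hua \cite{BH09} found a parallelogram that plays this role for toric Fano stacks of Picard rank two. Halpern-Leistner and Kemboi \cite{HK25} constructed such regions for quotients in geometric invariant theory (GIT), in the following setting.

\begin{hyp} \label{H:setup}
$G$ is a split reductive group, possibly disconnected, over a field $k$ of characteristic zero. $X \neq 0$ is a representation of $G$ with weights $\beta_1,\ldots,\beta_n$, and $\lambda_0$ is a central cocharacter of $G$ whose pairing with every $\beta_i$ is negative. The anticanonical weight is $\omega^\ast = \beta_1 + \cdots + \beta_n$.
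\end{hyp}

Let $M$ be the weight lattice and $W$ the Weyl group. Throughout, $\ell \in M_\bR^W$ is a GIT parameter with $\pr{\lambda_0}{\ell}<0$,\footnote{This is also assumed in \cite[Prop.~2.16]{HK25}. If it fails, then either $\Xss(\ell)$ is empty, or $\ell=0$ and no window is defined.} and $\Xss(\ell)/G$ is the quotient stack of the semistable locus. For $\Omega \subset M_\bR$, let $\cE(\Omega)$ be the set of bundles $\cO_{\Xss(\ell)} \otimes U$, where $U$ is an irreducible representation with all of its weights in $\Omega$. Our purpose is to give a simpler proof of the main result of \cite{HK25}.

\begin{thm}[{\cite[Thm.~1.3]{HK25}}; Proposition \ref{P:exceptional} and Theorem \ref{T:full} below] \label{T:main}
Assume Hypotheses \ref{H:setup}, and let $\nabla_\ell \subset M_\bR$ be the barrel window of Definition \ref{D:window}.
\begin{enumerate}
\item If $\theta \in M_\bR^W$ is $\lambda_0$-generic with respect to $\ell$, then $\cE(\theta+\nabla_\ell)$ is a strong exceptional collection in $\DCoh(\Xss(\ell)/G)$.\footnote{The endomorphism algebra of $\cO \otimes U$ will be $\End_G(U)$. This is $k$ when $G$ is connected or $k$ is algebraically closed. In general it is a division algebra, and ``exceptional'' has to be understood accordingly.}
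\item Suppose that $G$ has rank two and acts on $\Xss(\ell)$ with finite stabilizers. If $\ell = \omega^\ast$, then this collection is full. More generally, put $\ell_t = t\omega^\ast+(1-t)\ell$ and suppose that $\Xss(\ell_t) = \Xss(\ell)$ for $0 \leq t<1$. Then $\cE(\theta+\nabla_{\ell_t})$ is a full strong exceptional collection for a suitable rational $\theta$ and all $t<1$ close to $1$.
\end{enumerate}
\end{thm}

In part (1) the rank is arbitrary, $\ell$ may be irrational, and strictly semistable points are allowed. Theorem \ref{T:full} is a more precise form of part (2), and contains \cite[Thms.~4.1 and 5.1]{HK25}.

\medskip
\noindent \textbf{Earlier work.}
\medskip

Part (1) comes down to the vanishing of the invariant local cohomology $R\Gamma_{\Xus}(\cO_X \otimes U)^G$ along the unstable locus, for suitable $U$. In \cite{HK25} this is derived from Van den Bergh's work on modules of covariants \cite{VdB91}, which constructs a spectral sequence using algebraic de Rham homology and the spherical building. That construction has to be revisited in \cite{HK25} to make it equivariant for a larger group. Fullness is proved there by three successive reductions in the Fano case, and by a further argument with four cases in the nef-Fano case. See also the thesis \cite{Ke23}. For toric Fano stacks of Picard rank two, Tomonaga \cite{T25} has reproved and refined the theorem of Borisov and Hua. We know of no other proof of Theorem \ref{T:main} for non-abelian groups.

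We use no result of \cite{HK25} or \cite{VdB91}. Our inputs are classical invariant theory, the vanishing of graded local cohomology in large degrees, the Borel-Weil-Bott theorem, and Lagrange multipliers. Several ideas are borrowed, however. The complexes of Lemma \ref{L:koszul} are those of the Kempf-Lascoux-Weyman method \cite{W03}. Using them to move weights within a zonotope, with a cocharacter chosen by an extremal property, is the method of \v{S}penko and Van den Bergh \cite{SVdB17,SVdB21}, developed further in \cite{HLS20,BPT26}. The weights of $U \otimes \ext^\bullet \fg$ already govern the estimates in \cite{VdB91,HK25}, and the Koszul complex of the Springer resolution is a familiar tool \cite{H76}. The easy deduction in Section \ref{S:exceptional} and the choice of complexes in Proposition \ref{P:rectangle} follow \cite{HK25}. The new part is the proof of vanishing in Section \ref{S:vanishing}.

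\medskip
\noindent \textbf{Main steps in the proof of Theorem \ref{T:main}.}
\medskip

For part (1), we consider a convex set $\Sigma \subset M_\bR$ that is a zonotope modulo $\bR\ell$. Minimizing a convex function on a cube attaches to each $\chi \in \Sigma$ an unstable subspace of $X$ whose Koszul complex starts at $\chi$ and stays in $\Sigma$. Each step in a Koszul complex raises the polynomial degree, and local cohomology vanishes in large degrees. For a torus, descending induction now proves the vanishing. For general $G$, the canonical bundle of $G/B$ introduces an error of $2\rho$. We cancel it by running the induction on $X \oplus \fg$, and then restrict to $X$.

For part (2), we label irreducible representations by their $\rho$-shifted weights, so that the Koszul relations look the same as for a torus. We then show that one explicit rectangle generates, for every $\ell$ with finite stabilizers. The position of $\ell$ relative to $\omega^\ast$ matters only when this rectangle is compared with the window.

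\section{Strong exceptional collections in arbitrary rank}

\subsection{Preliminaries}

We assume Hypotheses \ref{H:setup} from now on, with the following conventions.
\begin{enumerate}
\item $T \subset B \subset G^\circ$ are a split maximal torus and a Borel subgroup of the identity component. $M$ and $N$ are the characters and cocharacters of $T$, and $W = N_G(T)/T$.
\item The nilradical $\fn$ of the Lie algebra of $B$ carries the negative roots, and $2\rho$ is the sum of the positive roots. An anti-dominant $\lambda \in N_\bR$ is thus non-negative on the weights of $\fn$.
\item For a representation $Y$ and $\lambda \in N_\bR$, we write $Y^{\lambda>0}$ for the sum of the weight spaces on which $\lambda$ is positive, and similarly for other inequalities. We write $\det Y \in M$ for the sum of the weights of $Y$.
\item The \emph{degree} of $\chi \in M_\bR$ is $\deg \chi = -\pr{\lambda_0}{\chi}$. It is $W$-invariant, zero on roots, and positive on $\ell$ and on each $\beta_i$.
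\item $\ell^\perp \subset N_\bR$ is the annihilator of $\ell$. It contains the coroots.
\end{enumerate}

By the Hilbert-Mumford criterion, the unstable locus $\Xus(\ell)$ is the union of the sets $G \cdot X^{\nu \geq 0}$ over all $\nu \in N_\bR$ with $\pr{\nu}{\ell}<0$. By Farkas' lemma, it depends only on which of the cones spanned by subsets of the $\beta_i$ contain $\ell$. The $\nu$ in question are the elements $\lambda + \epsilon\lambda_0$ with $\lambda \in \ell^\perp$ and $\epsilon>0$. We have $X^{\lambda+\epsilon\lambda_0 \geq 0} \subset X^{\lambda>0}$, with equality for small $\epsilon$. Therefore
\begin{equation} \label{E:unstable}
\Xus(\ell) = \cN(X), \qquad \text{where} \quad \cN(Y) := \bigcup_{\lambda \in \ell^\perp} G \cdot Y^{\lambda>0}
\end{equation}
for any representation $Y$. This locus is the same for $G$ and $G^\circ$, since $G = G^\circ N_G(T)$ and $W$ preserves $\ell^\perp$.

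\begin{rec}[The null cone] \label{R:nullcone}
Let $G$ be connected and $\ell$ rational, and let $G_\ell$ be the identity component of the kernel of a character of $G$ that is a positive multiple of $\ell$. Then $G = G_\ell \cdot \lambda_0(\bG_m)$, and the real weight space of $G_\ell$ is $M_\bR/\bR\ell$. By the Hilbert-Mumford criterion \cite[Ch.~2]{MFK94}, $\cN(Y)$ is the null cone of $G_\ell$, that is, the zero set of the ideal $\fm \subset k[Y]^{G_\ell}$ of invariants without constant term. For any representation $V$ of $G_\ell$, the \v{C}ech complex on generators of $\fm$ gives
\[
H^i_{\cN(Y)}(\cO_Y \otimes V)^{G_\ell} = H^i_{\fm}\big((k[Y] \otimes V)^{G_\ell}\big).
\]
Here $(k[Y] \otimes V)^{G_\ell}$, graded by polynomial degree, is a finitely generated module over the finitely generated algebra $k[Y]^{G_\ell}$. Its local cohomology $\bigoplus_i H^i_\fm$ is therefore Artinian, and so it vanishes in all large degrees \cite[\S3.6]{BrH98}.
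\end{rec}

\subsection{The barrel window}

For $\lambda \in N_\bR$, put
\[
\zeta_\lambda = -\det X^{\lambda \leq 0} + \det \fg^{\lambda<0}, \qquad \eta_\lambda = \pr{\lambda}{\zeta_\lambda}.
\]

\begin{defn}[{\cite[Defs.~2.6 and 2.9]{HK25}}] \label{D:window}
The \emph{barrel window} $\nabla_\ell$ consists of the $\chi \in M_\bR$ such that, for every $\lambda \in \ell^\perp$ and both signs,\footnote{In \cite{HK25} the two boundary conditions are listed as alternatives. This makes no difference when $\eta_\lambda>0$. Otherwise both must be imposed, as is done in the proof of \cite[Cor.~2.15]{HK25}. If they were not, the action of $\GL_2$ on $2 \times 2$ matrices would give two line bundles on a point.}
\[
\pm\pr{\lambda}{\chi} \leq \eta_\lambda/2, \quad \text{and in case of equality} \quad \pm\pr{\lambda_0}{\chi} \leq \pr{\lambda_0}{\zeta_\lambda}/2.
\]
For $\lambda = 0$ this says that $\lvert \deg \chi \rvert \leq \frac12 \deg \omega^\ast$. The \emph{cylinder window} $\overline{\nabla}_\ell$ is defined by this last inequality and the inequalities $\lvert \pr{\lambda}{\chi} \rvert \leq \eta_\lambda/2$ for $\lambda \in \ell^\perp$. An element $\theta \in M_\bR^W$ is \emph{$\lambda_0$-generic} with respect to $\ell$ if $\deg(\chi - \theta - \zeta_\lambda/2) \neq 0$ for all $\chi \in M$ and $\lambda \in \ell^\perp$.
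\end{defn}

Both windows are bounded, convex and $W$-invariant. Any $\theta \in M_\bR^W$ with $\deg\theta \notin \frac12\bZ$ is $\lambda_0$-generic with respect to every $\ell$.

\subsection{Koszul complexes}

In this subsection $G$ is connected. For $\xi \in \rho+M$, put $V_\xi=0$ if some coroot vanishes on $\xi$. Otherwise $w\xi$ is strictly dominant for a unique $w \in W$, and $V_\xi$ denotes the irreducible representation with highest weight $w\xi-\rho$. Neither the set $\rho+M$ nor $V_\xi$ depends on the choice of $B \supset T$.

\begin{rec}[Borel-Weil-Bott, {\cite[II.5.5]{J03}}]
Let $k_\mu$ be the character of $B$ of weight $\mu \in M$, and let $\cL(\mu)$ be the associated line bundle on $G/B$. Then $R\Gamma(G/B,\cL(\mu))$ is a shift of $V_{\mu+\rho}$. In particular, $R\Gamma(B,k_\mu) = R\Gamma(G/B,\cL(\mu))^G$ vanishes unless $\mu = w\rho-\rho$ for some $w \in W$, in which case $\mu$ is a sum of negative roots.
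\end{rec}

Sums of weights are allowed to be empty. We grade functions on a representation $Y$ by polynomial degree, and write $F(q)_j = F_{q+j}$ for a graded module $F$.

\begin{lem} \label{L:koszul}
Let $Y$ be a representation of $G$ and $A \subset Y$ a $B$-stable subspace. Let $\gamma_1,\ldots,\gamma_m$ be the weights of $Y/A$, and put $\gamma_S = \sum_{i \in S}\gamma_i$. For each $\xi \in \rho+M$ there is a bounded complex $K$ of graded $G$-equivariant coherent sheaves on $Y$, with cohomology supported on $G \cdot A$, such that:
\begin{enumerate}
\item In the derived category, $K$ is an iterated extension of shifts of the bundles $\cO_Y(\lvert S \rvert) \otimes V_{\xi+\gamma_S}$, one for each subset $S \subset \{1,\ldots,m\}$.
\item $R\Gamma(Y,K)^G=0$ unless $\xi - \rho + \det(Y/A)$ is a sum of weights of $A$ and negative roots.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mu = \xi-\rho+\det(Y/A)$ and $K = R\pi_\ast(\cO_A(m) \otimes k_\mu)$, where $\pi : Y/B \to Y/G$ is the projection, a bundle with fiber $G/B$. The claim about supports is clear. The Koszul resolution of $\cO_A(m) \otimes k_\mu$ has terms $\cO_Y(q) \otimes \ext^q(Y/A) \otimes k_{\xi-\rho}$ for $0 \leq q \leq m$. The $B$-module $\ext^q(Y/A)$ is filtered by the characters $k_{\gamma_S}$ with $\lvert S \rvert = q$, so Borel-Weil-Bott gives (1). Finally, $R\Gamma(Y,K)^G = R\Gamma(B,\Sym(A^\ast) \otimes k_\mu)$, and filtering each symmetric power by characters gives (2).
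\end{proof}

By (1), any one of the $2^m$ bundles lies in the triangulated category generated by $K$ and the others.

\subsection{Vanishing of local cohomology} \label{S:vanishing}

Given $\lambda \in \ell^\perp$, call $\mu \in M_\bR$ \emph{$\lambda$-negative} if $\pr{\lambda+\epsilon\lambda_0}{\mu}<0$ for all small $\epsilon>0$. This means that $\pr{\lambda}{\mu} \leq 0$, and that $\deg\mu>0$ in case of equality. The following is the criterion of \cite[Prop.~2.11]{HK25}, for real $\ell$.

\begin{prop} \label{P:vanishing}
Let $U$ be a representation of $G$ such that $\chi-\zeta_\lambda$ is $\lambda$-negative for every weight $\chi$ of $U$ and every $\lambda \in \ell^\perp$. Then $R\Gamma_{\Xus(\ell)}(\cO_X \otimes U)^G=0$.
\end{prop}

It is enough to prove this for $G^\circ$, so we take $G$ to be connected in this subsection. The proof uses the convex and $W$-invariant set
\[
\Sigma = \left\{ \chi \in M_\bR : \chi+\det X^{\lambda \leq 0} \text{ is $\lambda$-negative for all } \lambda \in \ell^\perp \right\}.
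\]
Let $Q=[0,1]^n$, and write $\beta(b) = \sum_i b_i\beta_i$ for $b \in Q$. Put $d_i = \deg\beta_i$, and let $\equiv$ denote congruence modulo $\bR\ell$.

\begin{lem} \label{L:zonotope}
An element $\chi \in M_\bR$ lies in $\Sigma$ if and only if there is a point $b \in Q$ with
\begin{equation} \label{E:witness}
\beta(b) \equiv \chi+\omega^\ast \qquad \text{and} \qquad \sum_{i \,:\, b_i=1} d_i < \deg(\chi+\omega^\ast).
\end{equation}
In particular, the image of $\Sigma$ in $M_\bR/\bR\ell$ is bounded.
\end{lem}

\begin{proof}
Put $y=\chi+\omega^\ast$, so that $\chi+\det X^{\lambda \leq 0} = y-\det X^{\lambda>0}$. For $\lambda \in \ell^\perp$, the maximum of $\pr{\lambda}{\beta(b)}$ on $Q$ is $\pr{\lambda}{\det X^{\lambda>0}}$. It is attained exactly on the face $Q_\lambda$ where $b_i=1$ for $\pr{\lambda}{\beta_i}>0$ and $b_i=0$ for $\pr{\lambda}{\beta_i}<0$.

If \eqref{E:witness} holds, then $\pr{\lambda}{y-\det X^{\lambda>0}} \leq 0$. Equality forces $b \in Q_\lambda$, and then $\deg\det X^{\lambda>0} \leq \sum_{b_i=1}d_i<\deg y$. So $\chi \in \Sigma$.

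Conversely, if $\chi \in \Sigma$, then the class of $y$ in $M_\bR/\bR\ell$ lies in the image of $Q$, and hence in the relative interior of a face of this polytope. That face is the image of $Q_\lambda$ for some $\lambda \in \ell^\perp$, possibly zero. Linear maps take relative interiors onto relative interiors, so $y \equiv \beta(b)$ for some $b$ in the relative interior of $Q_\lambda$. Now $y-\det X^{\lambda>0}$ is $\lambda$-negative and pairs to zero with $\lambda$. Hence $\sum_{b_i=1}d_i = \deg\det X^{\lambda>0}<\deg y$.
\end{proof}

\begin{lem} \label{L:move}
For every anti-dominant $\chi \in \Sigma$ there is an anti-dominant $\lambda \in \ell^\perp$ such that $\chi+\gamma \in \Sigma$ for all weights $\gamma$ of $\ext^\bullet X^{\lambda \leq 0}$.
\end{lem}

\begin{proof}
Put $y=\chi+\omega^\ast$ and $f(b)=\sum_i d_ib_i^p$. As $p \to \infty$, the value $f(b)$ tends to $\sum_{b_i=1}d_i$. So by Lemma \ref{L:zonotope} we can fix an even $p \geq 2$ such that the minimum of $f$ on $\{b \in Q : \beta(b) \equiv y\}$ is less than $\deg y$. Let $b$ be a minimizer. It satisfies \eqref{E:witness}, because $\sum_{b_i=1}d_i \leq f(b)$.

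A convex function on $\bR^n$ that attains a minimum subject to finitely many affine constraints admits Lagrange multipliers \cite[Cor.~28.2.2]{R70}. The multiplier of the constraint $\beta(b) \equiv y$ is an element $\lambda \in (M_\bR/\bR\ell)^\ast=\ell^\perp$ such that $b$ minimizes
\[
L(c) = f(c)-\pr{\lambda}{\beta(c)} = \sum_i \big(d_ic_i^p-\pr{\lambda}{\beta_i}c_i\big)
\]
over all $c \in Q$.

If $\pr{\lambda}{\beta_i} \leq 0$, then $L$ is strictly increasing in $c_i$, so $b_i=0$. Let $S$ be a set of such indices, and let $\gamma=\sum_{i \in S}\beta_i$. Change $b_i$ from $0$ to $1$ for $i \in S$, and replace $\chi$ by $\chi+\gamma$. This adds $\gamma$ to both sides of the congruence in \eqref{E:witness}, and $\deg\gamma$ to both sides of the inequality. Hence $\chi+\gamma \in \Sigma$.

It remains to make $\lambda$ anti-dominant. The reflection $s_\alpha$ in a root $\alpha$ permutes the $\beta_i$ and preserves their degrees. Permuting the coordinates of $b$ accordingly gives $b' \in Q$ with $f(b')=f(b)$ and $\beta(b') \equiv s_\alpha y$. Therefore
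\begin{equation} \label{E:signs}
0 \leq L(b')-L(b) = \pr{\lambda}{y-s_\alpha y} = \pr{\alpha^\vee}{\chi}\pr{\lambda}{\alpha}.
\end{equation}
Suppose that $\pr{\lambda}{\alpha}>0$ for a simple root $\alpha$. Since $\chi$ is anti-dominant, \eqref{E:signs} gives $s_\alpha\chi=\chi$. Replacing $\lambda$ by $s_\alpha\lambda$ then preserves both the conclusion of the previous paragraph and the non-negativity of the products in \eqref{E:signs}. After finitely many such steps $\lambda$ is anti-dominant.
\end{proof}

\begin{lem} \label{L:adjoint}
Let $\ell$ be rational and $Y=X \oplus \fg$. If $V$ is a representation of $G$ with weights in $\Sigma$, then $R\Gamma_{\cN(Y)}(\cO_Y \otimes V)^G=0$.
\end{lem}

\begin{proof}
For a graded equivariant complex $F$ on $Y$, let $\Phi_j(F)$ be the $j$th graded piece of $R\Gamma_{\cN(Y)}(F)^G$. We show that $\Phi_j(\cO_Y \otimes V)=0$ for all $V$ with weights in $\Sigma$, by descending induction on $j$. Since $\Sigma$ is bounded modulo $\bR\ell$, only finitely many irreducible representations of $G_\ell$ occur in these $V$. So the claim holds for $j \gg 0$ by Recollection \ref{R:nullcone}.

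For the inductive step we may take $V$ irreducible, with lowest weight $\chi$. Then $V=V_\xi$ for $\xi=\chi-\rho$. Choose $\lambda$ as in Lemma \ref{L:move}, and let $K$ be the complex that Lemma \ref{L:koszul} attaches to $\xi$ and the $B$-stable subspace
\[
A = X^{\lambda>0} \oplus \fn \subset Y.
\]

\medskip
\noindent \textit{Step 1: $\Phi_j(K)=0$.}
Adding to $\lambda$ a small positive multiple of the sum of the negative coroots gives an element of $\ell^\perp$ that is positive on all weights of $A$. Thus $G \cdot A \subset \cN(Y)$, and $R\Gamma_{\cN(Y)}(K)=R\Gamma(Y,K)$. Since $\det(\fg/\fn)=2\rho$, we have
\begin{equation} \label{E:cancel}
\xi-\rho+\det(Y/A) = \chi+\det X^{\lambda \leq 0}.
\end{equation}
This weight is $\lambda$-negative, because $\chi \in \Sigma$. But for small $\epsilon>0$, the element $\lambda+\epsilon\lambda_0$ is non-negative on the weights of $A$, which include the negative roots. So \eqref{E:cancel} is not a sum of such weights, and Lemma \ref{L:koszul}(2) gives $R\Gamma(Y,K)^G=0$.

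\medskip
\noindent \textit{Step 2: each $V_{\xi+\gamma_S}$ has its weights in $\Sigma$.}
Separating the weights of $X^{\lambda \leq 0}$ from those of $\fg/\fn$, we can write
\[
\xi+\gamma_S=\mu+\tau, \qquad \mu \in \Sigma, \qquad \tau=\tfrac12\sum_{\alpha>0}\pm\alpha.
\]
Here $\mu$ is the sum of $\chi$ and a weight of $\ext^\bullet X^{\lambda \leq 0}$, and it lies in $\Sigma$ by the choice of $\lambda$. Expressions of this form are preserved by $W$, so if $V_{\mu+\tau} \neq 0$ we may assume that $\mu+\tau$ is strictly dominant. The highest weight of $V_{\mu+\tau}$ is then $\mu-(\rho-\tau)$, and $\rho-\tau$ is a sum of positive roots. Hence every dominant $\nu \in N_\bR$ is at most $\pr{\nu}{\mu}$ on the weights of $V_{\mu+\tau}$. These weights form a $W$-invariant set, so they lie in the convex hull of $W\mu$, which is contained in $\Sigma$.

\medskip
By Step 2 and the inductive hypothesis,
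\[
\Phi_j\big(\cO_Y(\lvert S \rvert) \otimes V_{\xi+\gamma_S}\big) = \Phi_{j+\lvert S \rvert}(\cO_Y \otimes V_{\xi+\gamma_S})=0 \qquad \text{for } S \neq \emptyset.
\]
The remaining piece of $K$ is a shift of $\cO_Y \otimes V$, so Step 1 gives $\Phi_j(\cO_Y \otimes V)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:vanishing}]
Let $\chi$ be a weight of $U$ and $\delta$ a weight of $\ext^\bullet\fg^\ast$. For $\lambda \in \ell^\perp$ we have
\[
\chi+\delta+\det X^{\lambda \leq 0} = (\chi-\zeta_\lambda)+(\delta+\det\fg^{\lambda<0}).
\]
The first summand is $\lambda$-negative. The second has degree zero and pairs non-positively with $\lambda$. Hence all weights of $U \otimes \ext^\bullet\fg^\ast$ lie in $\Sigma$, and this is the only property of $U$ that we need.

We may assume that $\ell$ is rational. Indeed, by Lemma \ref{L:zonotope}, a given element of $M$ lies in $\Sigma$ exactly when the line $\bR\ell$ meets one of finitely many relatively open rational polytopes, which do not depend on $\ell$. So the property just established, the sign of $\deg\ell$, and the locus $\Xus(\ell)$ are constant on the cells of a finite rational hyperplane arrangement in $M_\bR^W$. Every cell contains a rational point.

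On $Y=X \oplus \fg$, the sheaf $\cO_X \otimes U$ has a Koszul resolution with terms $\cO_Y \otimes U \otimes \ext^q\fg^\ast$. Lemma \ref{L:adjoint} applies to each term, so $R\Gamma_{\cN(Y)}(\cO_X \otimes U)^G=0$. This is the claim, because $\cN(Y) \cap X=\Xus(\ell)$ by \eqref{E:unstable}.
\end{proof}

\begin{rem}
Without the summand $\fg$, the right side of \eqref{E:cancel} would be $\chi+\det X^{\lambda \leq 0}-2\rho$, which need not be $\lambda$-negative. The quotient $\fg/\fn$ supplies the missing $2\rho$. Step 2 shows that the other terms it contributes are absorbed by the $\rho$-shift in Borel-Weil-Bott.
\end{rem}

\subsection{The exceptional collection} \label{S:exceptional}

All weights of an irreducible representation $U$ have the same degree, which we denote by $\deg U$.

\begin{prop} \label{P:exceptional}
Let $\theta$ be $\lambda_0$-generic with respect to $\ell$, and let $U$ and $U'$ be representations of $G$ with weights in $\theta+\nabla_\ell$. Then
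\begin{equation} \label{E:hom}
\RHom_{\Xss(\ell)/G}(\cO \otimes U,\cO \otimes U') \cong (\Sym(X^\ast) \otimes U^\ast \otimes U')^G.
\end{equation}
When ordered by increasing degree, the bundles in $\cE(\theta+\nabla_\ell)$ form a strong exceptional collection.
\end{prop}

\begin{proof}
Let $\chi$ and $\chi'$ be weights of $U$ and $U'$, let $\lambda \in \ell^\perp$, and write
\[
\chi'-\chi-\zeta_\lambda = (\chi'-\theta-\zeta_\lambda/2)+(\theta-\chi-\zeta_\lambda/2).
\]
By the definition of $\nabla_\ell$, both summands pair non-positively with $\lambda+\epsilon\lambda_0$ for small $\epsilon>0$. The first has non-zero degree by genericity, so it is $\lambda$-negative, and hence so is the sum. Thus Proposition \ref{P:vanishing} applies to $U^\ast \otimes U'$. The left side of \eqref{E:hom} can therefore be computed on $X/G$, where it equals the right side.

In particular, there are no higher Ext groups. The weights of $\Sym^{>0}(X^\ast)$ have negative degree. So for irreducible $U$ and $U'$, the space \eqref{E:hom} is zero if $\deg U'<\deg U$, and is $\Hom_G(U,U')$ if $\deg U'=\deg U$.
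\end{proof}

\section{Fano and nef-Fano GIT quotients in rank \texorpdfstring{$2$}{2}}

In this section we prove the following generation statement, and deduce Theorem \ref{T:main}.

\begin{thm} \label{T:full}
Suppose that $G$ has rank two and acts on $\Xss(\ell)$ with finite stabilizers, and let $\theta \in M_\bR^W$. Then $\cE(\theta+\nabla_\ell)$ split-generates $\DCoh(\Xss(\ell)/G)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\ell$ is a positive multiple of $\omega^\ast$.
\item[(b)] The boundary of $\theta+\overline{\nabla}_{\omega^\ast}$ contains no point of $M$, and $\ell$ lies in a small enough neighborhood of $\omega^\ast$, which depends on $\theta$.
\end{enumerate}
\end{thm}

It suffices to treat $G^\circ$. Indeed, the map $\phi:\Xss(\ell)/G^\circ \to \Xss(\ell)/G$ is finite \'etale, and every complex $F$ on the target is a summand of $\phi_\ast \phi^\ast F$. Moreover $\phi_\ast(\cO \otimes V)=\cO \otimes \Ind_{G^\circ}^G V$. The weights of $\Ind_{G^\circ}^G V$ are $W$-translates of those of $V$, and $\theta+\nabla_\ell$ is $W$-invariant.

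\subsection{A generating rectangle}

Let $G$ be connected of rank two, acting with finite stabilizers on $\Xss(\ell)$. For now we assume nothing about the position of $\ell$ relative to $\omega^\ast$.

\begin{lem} \label{L:no_weight}
No $\beta_i$ lies in $\bR\ell$.
\end{lem}

\begin{proof}
Otherwise we may rescale $\ell$ so that $\ell=\beta_i$. A non-zero vector $v$ of this weight is fixed by a maximal torus of $G_\ell$, which has dimension one. Its orbit under a Borel subgroup of $G_\ell$ containing this torus is the orbit of a unipotent group on an affine variety, and so is closed. The flag variety is proper, so $G_\ell \cdot v$ is closed as well. Hence $v$ is not in the null cone. By \eqref{E:unstable} it is a semistable point with infinite stabilizer, a contradiction.
\end{proof}

Fix $\lambda$ spanning $\ell^\perp$. By the lemma $X=X_+ \oplus X_-$, where $X_\pm=X^{\pm\lambda>0}$. Put
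\[
a_\pm=\pm\pr{\lambda}{\det X_\pm}, \qquad a=\max(a_+,a_-), \qquad d_\pm=\deg\det X_\pm, \qquad d=d_++d_-.
\]
We give $\xi \in M_\bR$ the coordinates $x=\pr{\lambda}{\xi-\theta}$ and $u=\deg(\xi-\theta)$. For a real number $h$, let $\Pi(h)$ be the following rectangle, from which parts of two sides have been removed:
\[
\Pi(h)=\left\{(x,u) : \lvert x \rvert \leq \frac h2, \ \ \lvert u \rvert \leq \frac d2, \ \text{ and } \ -\frac{d_\mp}{2} \leq u \leq \frac{d_\pm}{2} \ \text{ if } x=\pm\frac h2 \right\}.
\]

\begin{prop} \label{P:rectangle}
The bundles $E_\xi=\cO_{\Xss(\ell)} \otimes V_\xi$ with $\xi \in \Pi(a) \cap (\rho+M)$ split-generate $\DCoh(\Xss(\ell)/G)$.
\end{prop}

\begin{proof}
A coherent sheaf on $\Xss(\ell)/G$ extends to $X/G$, where it has a finite resolution by summands of bundles $\cO_X \otimes V$. So it suffices to generate $E_\xi$ for every $\xi \in \rho+M$.

Each of the subspaces $A=0$, $X_-$, $X_+$ is preserved by a Borel subgroup containing $T$, and is unstable by \eqref{E:unstable}. The corresponding complexes of Lemma \ref{L:koszul} therefore vanish on $\Xss(\ell)$. Applying that lemma to $\xi$ and to $\xi-\det(X/A)$, we obtain:
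\begin{itemize}
\item[($\star$)] Fix $X' \in \{X,X_+,X_-\}$ and a sign. Then $E_\xi$ lies in the triangulated category generated by the $E_{\xi\pm\gamma}$, where $\gamma$ runs over the weights of $\ext^{>0}X'$.
\end{itemize}

If $\lvert u \rvert>d/2$, use ($\star$) with $X'=X$ and the sign opposite to that of $u$. Since $0<\deg\gamma \leq d$, this decreases $\lvert u \rvert$. The values of $u$ lie in a coset of $\bZ$, so by induction we only need to treat the strip $\lvert u \rvert \leq d/2$.

Within the strip we use induction on $\lvert x \rvert$, which takes finitely many values below any bound. Let $\xi=(x,u)$ lie in the strip but not in $\Pi(a)$. Both ($\star$) and $\Pi(a)$ are symmetric under $(x,u) \mapsto (-x,-u)$, so it is enough to give the argument for $x \geq a/2$. Apply ($\star$) as follows:
\begin{enumerate}
\item[(i)] if $u \geq (d_+-d_-)/2$, subtract the weights of $\ext^{>0}X_+$;
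\item[(ii)] if $u<(d_+-d_-)/2$, add the weights of $\ext^{>0}X_-$.
\end{enumerate}
Each resulting point $(x',u')$ lies in the strip and has $x-a \leq x'<x$. So $\lvert x' \rvert<x$, unless $x=a/2$ and $x'=-a/2$. This exception can occur only for $\gamma=\det X_\pm$, and we check that $(x',u') \in \Pi(a)$ when it does. In case (i), the condition $\xi \notin \Pi(a)$ means $d_+/2<u \leq d/2$, and $u'=u-d_+$. In case (ii) it means $-d/2 \leq u<-d_-/2$, and $u'=u+d_-$. In both cases $-d_+/2 \leq u' \leq d_-/2$, as required.
\end{proof}

\subsection{Proofs of Theorems \ref{T:full} and \ref{T:main}}

\begin{proof}[Proof of Theorem \ref{T:full}]
We may take $G$ connected. By Proposition \ref{P:rectangle}, it suffices to show that $V_\xi$ has its weights in $\theta+\nabla_\ell$ for all $\xi \in \Pi(a) \cap (\rho+M)$. Because $\lambda_0$ is central, $G$ is a torus or has exactly two roots $\pm2\rho$. With $r=\lvert\pr{\lambda}{\rho}\rvert$, we have
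\begin{equation} \label{E:eta}
\eta_{\pm\lambda}=a_\mp-2r, \qquad \pr{\lambda_0}{\zeta_{\pm\lambda}}=d_\mp.
\end{equation}

(a) Here $a_+-a_-=\pr{\lambda}{\omega^\ast}=0$, so \eqref{E:eta} gives $\theta+\nabla_\ell=\Pi(a-2r)$. For a torus there is nothing more to prove. Otherwise $W$ acts by $(x,u) \mapsto (-x,u)$, and $d_+=d_-$. For $\xi=(x,u)$, every weight of $V_\xi$ has the form $(x',u)$ with $\lvert x' \rvert \leq \lvert x \rvert-r$. So it lies in $\Pi(a-2r)$ when $\xi \in \Pi(a)$.

(b) If $G$ is not a torus, then $M_\bR^W=\bR\omega^\ast$ and (a) applies. Let $G$ be a torus. Then $\Pi(a)$ lies in the closed rectangle on the left below, and by \eqref{E:eta} the window $\theta+\nabla_\ell$ contains the open rectangle on the right:
\[
\left\{\lvert x \rvert \leq \tfrac12\max(a_+,a_-),\ \lvert u \rvert \leq \tfrac12 d\right\}, \qquad \left\{\lvert x \rvert<\tfrac12\min(a_+,a_-),\ \lvert u \rvert<\tfrac12 d\right\}.
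\]
Let $\lambda$ vary continuously with $\ell$. The numbers $a_\pm=\sum_i\max(0,\pm\pr{\lambda}{\beta_i})$ are then continuous in $\ell$, and they agree at $\ell=\omega^\ast$. There the two rectangles are $\theta+\overline{\nabla}_{\omega^\ast}$ and its interior. No point of $M$ lies on the boundary, so the two rectangles contain the same points of $M$ for all $\ell$ near $\omega^\ast$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (1) is Proposition \ref{P:exceptional}. In part (2) the stack is smooth and proper, so an exceptional collection generates an admissible subcategory \cite{Bo89}. Such a subcategory is closed under summands, and hence the collection is full as soon as it split-generates.

If $\ell$ is a multiple of $\omega^\ast$, apply Theorem \ref{T:full}(a) to any $\lambda_0$-generic $\theta$. Otherwise $M_\bR^W=M_\bR$. Let $\nu \in N$ span $(\omega^\ast)^\perp$, and choose a rational $\theta$ such that neither $\deg\theta$ nor $\pr{\nu}{\theta}$ lies in $\frac12\bZ$. Then $\theta$ is $\lambda_0$-generic with respect to every $\ell_t$, and the boundary of $\theta+\overline{\nabla}_{\omega^\ast}$ misses $M$. For $t<1$ close to $1$, Proposition \ref{P:exceptional} and Theorem \ref{T:full}(b) apply to $\ell_t$, whose semistable locus is $\Xss(\ell)$.
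\end{proof}

\begin{ex}
As in \cite[Thm.~5.1]{HK25}, the window in part (2) has to be formed with a parameter near $\omega^\ast$; an arbitrary parameter with the same semistable locus will not do. Let $\bG_m^2$ act with weights $(1,0)$ and $(0,1)$, each twice, and let $\lambda_0=(-1,-1)$. Both $\omega^\ast=(2,2)$ and $\ell=(1,6)$ give the quotient $\bP^1 \times \bP^1$. The difference $(i,j)$ of two lattice points in a translate of $\nabla_\ell$ satisfies $\lvert 6i-j \rvert \leq 2$ and $\lvert i+j \rvert \leq 4$, so $i=0$. The line bundles in $\cE(\theta+\nabla_\ell)$ thus all have the same degree on the first factor, and they do not generate.
\end{ex}

\end{document}
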